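\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\SL{\operatorname{SL}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\pr{\operatorname{pr}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
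\newcommand{\fl}{\mathfrak l}
\newcommand{\pp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathrm R}

\begin{document}


\title{Quantization of $p$-adic Poisson--Lie groups by finite quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact $p$-adic Poisson--Lie group is, up to rescaling of the bracket, a semi-classical limit of finite quantum groups deforming its congruence quotients. In particular, every finite dimensional Lie bialgebra over a $p$-adic field has an operator algebraic quantization. The construction also applies to Poisson group schemes over local fields of odd characteristic and to Poisson homogeneous spaces. It produces a dual unitary $2$-cocycle from every triangular $r$-matrix, and for odd $p$ it turns Poisson--Lie duality into Pontryagin duality.

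All these results come from one symmetric monoidal functor, which sends affine Poisson schemes over a finite quotient of the ring of integers to finite dimensional C$^*$-algebras. We obtain it by applying the orbit method to the group of all Hamiltonians.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Etingof and Kazhdan \cite{EK}, every Lie bialgebra has a formal quantization. The analytic version of the problem asks for a locally compact quantum group in the sense of \cite{KV}, and it has been solved one family at a time. Apart from the $q$-deformations of compact groups, the known families include bicrossed products \cite{VV}, totally positive parts of split real groups \cite{DJM}, and the twists by dual unitary $2$-cocycles studied in \cite{J,BGNT1,BGNT2,BGNT3}. The last of these papers treats the affine group over an arbitrary local field, together with many groups of seaweed type. Twisting reaches only triangular structures, and in these papers it requires in addition a strong condition on the orbits of a dual action. Over the reals some restrictions are unavoidable, as is shown by the no-go theorem of Woronowicz for $SU(1,1)$ \cite{Wor}.

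In this article we prove that for compact groups over a $p$-adic field no restriction on the Poisson structure is needed. Let $\OO$ be the ring of integers of a non-Archimedean local field, with uniformizer $\varpi$ and residue characteristic $p$. Put $R=\OO/\varpi^N\OO$, and fix a generating character $\psi$ of $R$ and a small parameter $\theta\in\OO$. Let $X$ be the finite set of $R$-points of an affine Poisson scheme. The Hausdorff series
$$
f*g=f+g+\theta\{f,g\}+\cdots
$$
makes the regular functions on the scheme into a group. We show that the exponential sum $\sum_{x\in X}\psi(f(x))$ is a character of this group. It therefore defines a finite dimensional C$^*$-algebra $A(X)$, spanned by unitaries $u_f$ and carrying a faithful trace $\tau$, such that
\begin{equation}\label{eq:intro}
u_fu_g=u_{f*g},\qquad \tau(u_f)=\frac1{|X|}\sum_{x\in X}\psi(f(x)).
\end{equation}
This algebra has dimension $|X|$, and for $\theta=0$ it is $C(X)$. For odd $p$ its irreducible representations correspond to the symplectic leaves (Theorem \ref{thm:algebra}). Our main result is that Poisson maps induce $*$-homomorphisms and that
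$$
A(X\times Y)=A(X)\otimes A(Y),
$$
so that $A$ is a symmetric monoidal functor (Theorem \ref{thm:functor}).

The functor sends every Poisson group to a finite quantum group (Theorem \ref{thm:group}). It sends Poisson homogeneous spaces, whose quantization is one of Drinfeld's problems \cite{Dr2}, to ergodic actions, and it sends torsors to Galois objects (Theorem \ref{thm:action}). For odd $p$, the principal congruence subgroups of dual Poisson groups give Pontryagin dual quantum groups (Theorem \ref{thm:dual}). As $N\to\infty$ we recover the group of $\OO$-points together with its Poisson bracket (Theorem \ref{thm:limit}). Every compact $p$-adic Poisson--Lie group arises in this way after rescaling its bracket, and so does every Lie bialgebra (Corollary \ref{cor:all}). We know of no earlier operator algebraic quantization that applies to all Lie bialgebras over a local field.

\smallskip

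Our point of departure is the mechanism of \cite{BGNT3}. There a group $G$, viewed as a symplectic manifold, is quantized by the algebra $B(\CH)$ generated by its square-integrable representation. The only Hamiltonians that get represented are those coming from the Lie algebra of $G$, and the orbit condition ensures that there are enough of them. Over $R$ we can use every function as a Hamiltonian, and then no such condition is required. Over the reals this route is blocked by the Groenewold--van Hove theorem.

The orbit method for finite and compact $p$-adic groups is due to Kazhdan \cite{Kaz} and Howe \cite{Howe}. We follow the approach of Boyarchenko and Sabitova \cite{BS}, which rests on a $p$-adic form of the first Kashiwara--Vergne equation \cite{KaV}. Lemmas \ref{lem:KV} and \ref{lem:conv} are variants of their results, and the first part of Section \ref{sec:quant} adapts their argument. The new observation is that, for the Lie algebra of all functions, the orbit method is compatible with Poisson maps and with products. The key step is an independence property of noncommuting subalgebras (Lemma \ref{lem:indep}). Finite quantum groups of triangular type were constructed earlier by Movshev \cite{Mov} and by Etingof and Gelaki \cite{EG}. An analogy between Hopf algebras of prime power dimension and Manin pairs underlies \cite{DGNO}.

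We should stress the limits of the result. The quantum groups that we obtain are finite, and they deform the groups $G(\OO/\varpi^N\OO)$. We do not quantize real groups, nor the noncompact group of all points over the field, which is what \cite{BGNT3} achieves for the affine group.

For a concrete example, take $\SL_n$ with its standard bracket and let $p$ be odd and $N\ge2$. We get a noncommutative and noncocommutative finite quantum group of dimension $|\SL_n(\Z/p^N\Z)|$, which can be regarded as a Drinfeld--Jimbo deformation of this finite group.

\section{Setup}

\subsection{Notation}
Let $K$ be a non-Archimedean local field, with ring of integers $\OO$, uniformizer $\varpi$, normalized valuation $v$ and residue field $\F$ of characteristic $p$. Put $\pp:=p$ for odd $p$, and $\pp:=4$ for $p=2$. We fix $N\ge1$ and let $R:=\OO/\varpi^N\OO$. We also fix a character $\psi\colon(R,+)\to\T$ that is nontrivial on $\varpi^{N-1}R$. Since this ideal lies in every nonzero ideal of $R$,
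\begin{equation}\label{eq:psi}
\psi(ta)=1\ \text{ for all }\ t\in R\quad\Longrightarrow\quad a=0.
\end{equation}
The deformation parameter is an element $\theta\in\OO$. We always assume that it is \emph{admissible}, meaning that one of the following holds:
\begin{enumerate}
\item[(a)] $K$ has characteristic $0$ and $\theta\in\pp\OO$;
\item[(b)] $K$ has characteristic $p>2$ and $\theta^{p-1}\in\varpi^N\OO$.
\end{enumerate}
In both cases $\theta\in\varpi\OO$.

A \emph{finite quantum group} is a finite dimensional C$^*$-algebra $A$ with a coassociative unital $*$-homomorphism $\Delta\colon A\to A\otimes A$ and a faithful state $\tau$ such that
$$
(\iota\otimes\tau)\Delta(a)=\tau(a)1=(\tau\otimes\iota)\Delta(a).
$$
These are the finite dimensional locally compact quantum groups of \cite{KV}. They are Hopf $*$-algebras, and we use Sweedler's notation $\Delta(a)=a_{(1)}\otimes a_{(2)}$.

\subsection{The Hausdorff series}
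Let $H_n(x,y)$ be the component of degree $n$ of $\log(e^xe^y)$. Recall that $p^{\lfloor(n-1)/(p-1)\rfloor}H_n$ is a linear combination of Lie monomials with $p$-integral coefficients \cite[Ch.~II, \S8]{Bou}. For elements $x,y$ of a Lie algebra $\fl$ over $R$ we put
$$
x*y:=\sum_{n\ge1}(2\theta)^{n-1}H_n(x,y),\qquad \gamma_x:=\sum_{j\ge0}\frac{\theta^j}{j!}(\ad x)^j.
$$
These sums are understood as follows. In case (a), the Lie polynomials $2^{n-1}\theta^{n-2}H_n$ with $n\ge2$ have coefficients in $\OO$, and the numbers $\theta^{j-1}/j!$ with $j\ge2$ lie in $\varpi\OO$. Both sequences tend to zero, so the sums are finite modulo $\varpi^N$. In case (b) we keep only the terms with $n\le p-1$ and $j\le p-2$, whose denominators are prime to $p$.

The usual identities between these series hold in the completed free Lie algebra over $\OO$ in case (a), and in the free Lie algebra over $\Z_{(p)}[\theta]/(\theta^{p-1})$ in case (b). Hence they hold in $\fl$. Thus $(\fl,*)$ is a group with unit $0$ and inverse $x\mapsto-x$, each $\gamma_x$ is an automorphism of $\fl$, and
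\begin{equation}\label{eq:conj}
x*y*(-x)=\gamma_{2x}(y).
\end{equation}
Let $\Gamma(\fl)$ be the group generated by the $\gamma_x$. It contains the inner automorphisms of $(\fl,*)$, and for odd $p$ it consists of them.

Let $\ff$ be the free Lie $R$-algebra on $x,y$, and let $\ff_k$ be the span of the Lie monomials of degree at least $k$. The estimates above give
\begin{gather}
x*y\in x+y+\theta[x,y]+\theta\ff_3,\label{eq:BCH}\\
\gamma_x=\iota+\theta\ad x\,\big(\iota+\varpi\,q(\ad x)\big),\label{eq:gamma}
\end{gather}
where $q$ is a polynomial over $R$. In particular, all elements of $\Gamma(\fl)$ are congruent to the identity modulo $\theta$.

\begin{lemma}\label{lem:KV}
There are $\alpha,\beta\in\Gamma(\ff)$ such that $x*y=\alpha(x)+\beta(y)$. Consequently, for any Lie $R$-algebra $\fl$ and any $f,g\in\fl$, we have $f*g\in\Gamma(\fl)f+\Gamma(\fl)g$.
\end{lemma}

\begin{proof}
We construct by induction on $j$ elements $\alpha,\beta$ such that the error $x*y-\alpha(x)-\beta(y)$ lies in $\theta\varpi^j\ff_2$. For $j=0$ take $\alpha=\beta=\iota$ and use \eqref{eq:BCH}.

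Assume we have $\alpha,\beta$ for some $j$. Since $\ff_2=[\ff,x]+[\ff,y]$, the error has the form $\theta\varpi^j([a,x]+[b,y])$ with $a,b\in\ff$. As $\alpha(x)\equiv x$ modulo $\varpi$, formula \eqref{eq:gamma} gives
$$
\gamma_{\varpi^ja}\alpha(x)\in\alpha(x)+\theta\varpi^j[a,x]+\theta\varpi^{j+1}\ff_2,
$$
and similarly for $\beta$. So the error of the pair $(\gamma_{\varpi^ja}\alpha,\gamma_{\varpi^jb}\beta)$ lies in $\theta\varpi^{j+1}\ff_2$. For $j=N$ the error vanishes. The last statement follows by substituting $f,g$ for $x,y$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\fl$ be a finite Lie $R$-algebra and let $F_1,F_2\colon\fl\to\C$ be $\Gamma(\fl)$-invariant functions. Then the convolutions of $F_1$ and $F_2$ on the groups $(\fl,*)$ and $(\fl,+)$ coincide.
\end{lemma}

\begin{proof}
Substituting $f,g$ into the Lie polynomials $\alpha(x),\beta(y)$ of Lemma \ref{lem:KV}, we get a map $(f,g)\mapsto(f',g')$ of $\fl\times\fl$ into itself such that
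$$
f'\in\Gamma(\fl)f,\qquad g'\in\Gamma(\fl)g,\qquad f'+g'=f*g.
$$
This map is the identity plus $\varpi$ times a polynomial map. Hence two pairs that have the same image and are congruent modulo $\varpi^j$ are congruent modulo $\varpi^{j+1}$. So the map is injective, and therefore bijective. Using it as a change of variables, we get
$$
\sum_{f*g=h}F_1(f)F_2(g)=\sum_{f'+g'=h}F_1(f')F_2(g')
$$
for all $h\in\fl$.
\end{proof}

\subsection{The class of spaces}
By a \emph{Poisson algebra} we mean a finitely generated commutative unital $R$-algebra $\CP$ with a Lie bracket $\{\cdot,\cdot\}$ that is an $R$-linear derivation in each variable. A \emph{point} of $\CP$ is an $R$-algebra homomorphism $x\colon\CP\to R$. We write $f(x)$ for $x(f)$. There are only finitely many points.

\begin{definition}
A \emph{Poisson space} consists of a Poisson algebra $\CP_X$ and a nonempty set $X$ of its points that is a union of congruence classes modulo $\theta$. It is \emph{full} if $X$ contains all the points, and \emph{smooth} if $\CP_X$ is smooth over $R$. A \emph{morphism} $\phi\colon X\to Y$ is a homomorphism of Poisson algebras $\phi^*\colon\CP_Y\to\CP_X$ such that $\phi(x):=x\circ\phi^*$ lies in $Y$ for all $x\in X$.
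\end{definition}

The product $X\times Y$ is a Poisson space with algebra $\CP_X\otimes_R\CP_Y$, in which the two factors Poisson commute.

By the Leibniz rule, the elements of $\Gamma(\CP_X)$ are algebra automorphisms. They are congruent to the identity modulo $\theta$, so they act on $X$ by $x\mapsto x\circ\gamma$. We call the orbits of this action the \emph{leaves} of $X$.

We say that the bracket is \emph{nondegenerate} at $x$ if every $R$-linear derivation $\CP_X\to\F$ at the point $x$ has the form $g\mapsto\{f,g\}(x)\bmod\varpi$. For a smooth space this means that the Poisson tensor is invertible at $x$.

\begin{lemma}\label{lem:leaf}
If the bracket is nondegenerate at $x$, then the leaf of $x$ is the congruence class of $x$ modulo $\theta$.
\end{lemma}

\begin{proof}
Assume $x'\equiv x$ modulo $\theta\varpi^j$, where $\theta\varpi^j\ne0$ in $R$. Then
$$
g(x')-g(x)\equiv\theta\varpi^jD(g)\pmod{\theta\varpi^{j+1}}
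$$
for a derivation $D\colon\CP_X\to\F$ at $x$. Choose $f$ such that $D=\{f,\cdot\}(x)\bmod\varpi$. By \eqref{eq:gamma}, the point $x\circ\gamma_{\varpi^jf}$ is congruent to $x'$ modulo $\theta\varpi^{j+1}$. The bracket is nondegenerate at this point as well, so we reach $x'$ in finitely many steps.
\end{proof}

\begin{definition}
A \emph{Poisson group} is a Poisson space $G$ such that $\CP_G$ is a Hopf algebra over $R$, its coproduct is a Poisson homomorphism, and $G$ is a subgroup of the group of points.
\end{definition}

The bracket of a Poisson group vanishes at the unit $e$, because $\{f,g\}(e)=\{f,g\}(ee)=2\{f,g\}(e)$. So $e$ is a morphism from the one-point space, whose algebra is $R$. The points congruent to $e$ modulo $\theta$ form a Poisson group $G(\theta)$ with the same algebra.

Assume $G$ is smooth. Its Lie algebra $\g$ is the free $R$-module of derivations $\CP_G\to R$ at $e$. For $E\in\g$ we have the left- and right-invariant vector fields $E^\LL:=(\iota\otimes E)\Delta$ and $E^\RR:=(E\otimes\iota)\Delta$, which satisfy
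$$
[E^\LL,E'^\LL]=[E,E']^\LL,\qquad[E^\RR,E'^\RR]=-[E,E']^\RR.
$$
The formula $[d_ef,d_eg]:=d_e\{f,g\}$ makes $\g^*$ a Lie algebra. A smooth Poisson group $G^*$ is \emph{dual} to $G$ if its Lie algebra is identified with $\g^*$, in such a way that the linearization of its bracket is the Lie bracket of $\g$.

By a \emph{Poisson group over $\OO$} we mean a sequence $G=(G_N)_{N\ge1}$ of full smooth Poisson groups over the rings $\OO/\varpi^N\OO$, each of which is the reduction of the next one. We put $G(\OO):=\varprojlim G_N$. A function on $G$ is an element of $\varprojlim\CP_{G_N}$. Every smooth affine Poisson group scheme over $\OO$ gives an example.

\begin{example}\label{ex:SL}
The standard bracket on $\SL_n$,
$$
\{x_{ij},x_{kl}\}=\big(\sgn(k-i)+\sgn(l-j)\big)x_{il}x_{kj},
$$
is defined over $\Z$. It gives a Poisson group over any $\OO$.
\end{example}

\begin{example}\label{ex:r}
Let $G$ be a smooth affine group scheme over $R$, and let $(E_a)$ be a basis of $\g$. Let $r=\sum r^{ab}E_a\otimes E_b$ be an alternating solution of the classical Yang--Baxter equation. Put
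$$
\{f,g\}^\LL:=\sum r^{ab}(E_a^\LL f)(E_b^\LL g),\qquad\{f,g\}^\RR:=\sum r^{ab}(E_a^\RR f)(E_b^\RR g).
$$
The bracket $\{\cdot,\cdot\}^\LL-\{\cdot,\cdot\}^\RR$ defines a full Poisson group $G_r$, and the bracket $\{\cdot,\cdot\}^\LL$ defines a full Poisson space $T_r$. Let $G_0$ be $G$ with the zero bracket. Then multiplication gives morphisms $G_0\times T_r\to T_r$ and $T_r\times G_r\to T_r$.
\end{example}

The next result is a routine consequence of $p$-adic Lie theory.

\begin{proposition}\label{prop:model}
Assume $K$ has characteristic $0$.
\begin{enumerate}
\item After multiplying the cobracket by a nonzero constant, every finite dimensional Lie bialgebra over $K$ is tangent to a Poisson group over $\OO$ that has a dual.
\item After multiplying the bracket by a nonzero constant, every compact $K$-analytic Poisson--Lie group has the form $G(\OO)$ for a Poisson group $G$ over $\OO$.
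\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a lattice $\Lambda$ in the Lie algebra such that $[\Lambda,\Lambda]\subset\pp\Lambda$. Rescale the cobracket $\delta$ so that $\delta(\Lambda)\subset\pp\Lambda\otimes\Lambda$. The formal Poisson group of the Lie bialgebra \cite{Dr1} has group law $\sum_nH_n$, and its Poisson tensor in the right trivialization is
\begin{equation}\label{eq:cocycle}
c(\exp x)=\sum_{j\ge0}\frac{(\ad x)^j}{(j+1)!}\,\delta(x).
\end{equation}
In coordinates on $\Lambda$, both are power series with coefficients in $\OO$ tending to zero. The same is then true for the invariant vector fields, and hence for the Poisson tensor itself. Modulo $\varpi^N$ all these series become polynomials, which gives $G_N$. The same construction applies to the dual lattice and gives a dual group.

(2) By compactness there is an $\Ad$-invariant lattice in the Lie algebra. A sufficiently small multiple $\Lambda$ of it satisfies $[\Lambda,\Lambda]\subset\pp\Lambda$, and an exponential map identifies $\Lambda$ equivariantly with an open normal subgroup \cite[Ch.~III, \S7]{Bou}. We may assume that on this subgroup the product is $\sum_nH_n$ and \eqref{eq:cocycle} holds.

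Choose coset representatives $g_1,\dots,g_s$ and use the charts $x\mapsto g_i\exp x$ with $x\in\Lambda$. In these charts the group operations are compositions of the Hausdorff series, automorphisms $\Ad g_i^{\pm1}$ and constants. So they are given by power series with coefficients in $\OO$ tending to zero. Since $c(g_i\exp x)=c(g_i)+(\Ad g_i)c(\exp x)$, the same holds for the Poisson tensor once we rescale it so that $\delta(\Lambda)$ and all $c(g_i)$ lie in $\Lambda\otimes\Lambda$. Reducing modulo $\varpi^N$ we get $G_N$, whose underlying scheme is a disjoint union of $s$ affine spaces.
\end{proof}

\section{Quantization}\label{sec:quant}

\subsection{The algebra of a Poisson space}
For a leaf $L$ of a Poisson space $X$, put
$$
\chi_L(f):=\sum_{x\in L}\psi(f(x))\quad\text{for}\quad f\in\CP_X.
$$

\begin{theorem}\label{thm:algebra}
For every Poisson space $X$ there is a finite dimensional C$^*$-algebra $A(X)$ with a faithful tracial state $\tau$, spanned by unitaries $u_f$, $f\in\CP_X$, satisfying \eqref{eq:intro}. These data are unique up to a unique isomorphism. Furthermore:
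\begin{enumerate}
\item $A(X)=\bigoplus_LA_L$, where $L$ runs through the leaves of $X$, and the trace $\Tr_L$ of the left regular representation of $A_L$ satisfies $\Tr_L(u_f)=\chi_L(f)$;
\item $\dim A_L=|L|$, so that $\dim A(X)=|X|$;
\item if $p$ is odd, then every $A_L$ is a full matrix algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness follows from the GNS construction for the group $(\CP_X,*)$.

To prove existence, we first pass to a finite quotient. Let $I\subset\CP_X$ be the ideal of functions vanishing on $X$, and let $J$ be the ideal generated by the elements $a^{p^N}$ with $a\in I$. Since $p^N=0$ in $R$, these elements are killed by all derivations. So $J$ is a Lie ideal. As $\CP_X$ is Noetherian, $J$ contains a power of $I$. Since $\CP_X/I$ is finite, it follows that the Lie algebra $\fl:=\CP_X/J$ is finite.

Every $x\in X$ defines a character $f\mapsto\psi(f(x))$ of $(\fl,+)$. By \eqref{eq:psi}, different points define different characters. In this way each leaf becomes a $\Gamma(\fl)$-orbit in the Pontryagin dual of $(\fl,+)$. Consider the functions
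$$
e_L:=|\fl|^{-1}\,\overline{\chi_L}
$$
on $\fl$. They are $\Gamma(\fl)$-invariant, and their Fourier transforms are the indicator functions of the leaves. So they are mutually orthogonal idempotents for the convolution on $(\fl,+)$. By Lemma \ref{lem:conv}, the same is true in the group algebra $B$ of $(\fl,*)$. They are central in $B$ by \eqref{eq:conj}, and they are self-adjoint because $\chi_L(-f)=\overline{\chi_L(f)}$.

Put $A_L:=Be_L$ and $A(X):=\bigoplus_LA_L$, and let $u_f$ be the image of the group element $f$ in $A(X)$. The trace of left multiplication by an element of $B$ is $|\fl|$ times its value at $0$. Hence
$$
\Tr_L(u_f)=|\fl|\,e_L(-f)=\chi_L(f).
$$
This proves (1), and for $f=0$ we get (2). The faithful tracial state $\tau:=|X|^{-1}\sum_L\Tr_L$ satisfies \eqref{eq:intro}.

If $p$ is odd, then the $\Gamma(\fl)$-invariant functions form the entire centre of $B$. By Lemma \ref{lem:conv}, the Fourier transform identifies this centre with the algebra of functions on the set of $\Gamma(\fl)$-orbits in the dual of $(\fl,+)$. So $e_L$ is a minimal central projection, which proves (3).
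\end{proof}

If $\theta=0$, or if the bracket is zero, then $A(X)=C(X)$ and $u_f=\psi\circ f$. For the one-point space we get $\C$.

\begin{corollary}\label{cor:comm}
Assume $p$ is odd. Then the irreducible representations of $A(X)$ are indexed by the leaves $L$, and their characters are $u_f\mapsto|L|^{-1/2}\chi_L(f)$. The algebra $A(X)$ is commutative if and only if $\theta\{f,g\}$ vanishes on $X$ for all $f,g\in\CP_X$.
\end{corollary}

\begin{proof}
The first claim is immediate from the theorem. It shows that $A(X)$ is commutative exactly when all leaves are points. In \eqref{eq:gamma} the operator $\iota+\varpi q(\ad f)$ is invertible. Hence $x\circ\gamma_f=x$ if and only if $\theta\{f,g\}(x)=0$ for all $g$.
\end{proof}

\subsection{The quantization functor}

\begin{proposition}\label{prop:morphism}
For every morphism $\phi\colon X\to Y$ of Poisson spaces there is a unique unital $*$-homomorphism $A(\phi)\colon A(Y)\to A(X)$ such that $A(\phi)(u_f)=u_{\phi^*f}$.
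\end{proposition}

\begin{proof}
The map $\phi^*$ is a homomorphism $(\CP_Y,*)\to(\CP_X,*)$. So we have two $*$-homomorphisms from the algebraic group algebra of $(\CP_Y,*)$, namely $u$ onto $A(Y)$ and $w$ into $A(X)$, where $w(f)=u_{\phi^*f}$. We have to show that $\ker u\subset\ker w$.

The map $\phi$ on points intertwines the permutations $\gamma_{\phi^*f}$ of $X$ and $\gamma_f$ of $Y$. Hence the number $|\phi^{-1}(y)|$ depends only on the leaf $L$ of $y$, and we denote it by $n_L$. Then
$$
|X|\,\tau(u_{\phi^*f})=\sum_{x\in X}\psi\big(f(\phi(x))\big)=\sum_Ln_L\Tr_L(u_f).
$$
By linearity, $|X|\,\tau(w(c^*c))=\sum_Ln_L\Tr_L(u(c^*c))$ for every element $c$ of the group algebra. Since $\tau$ is faithful, $u(c)=0$ implies $w(c)=0$.
\end{proof}

In the following lemma the two subalgebras of $A(Z)$ are not assumed to commute. In other words, the map $F$ need not be Poisson.

\begin{lemma}\label{lem:indep}
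Let $\phi\colon Z\to X$ and $\phi'\colon Z\to Y$ be morphisms of Poisson spaces, and let $F=(\phi,\phi')$ be the corresponding morphism of schemes. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $F$ is an isomorphism of schemes and maps the set $Z$ onto $X\times Y$;
\item[(ii)] the three spaces are full and smooth, $F$ is smooth, and all fibres of the map of sets $Z\to X\times Y$ have the same cardinality.
\end{enumerate}
Then
\begin{equation}\label{eq:indep}
\tau\big(A(\phi)(a)\,A(\phi')(b)\big)=\tau(a)\tau(b)\quad\text{for all}\quad a\in A(X),\ b\in A(Y).
\end{equation}
The linear map $A(X)\otimes A(Y)\to A(Z)$, $a\otimes b\mapsto A(\phi)(a)A(\phi')(b)$, is isometric for the scalar products defined by the traces. In case {\rm(i)} it is unitary.
\end{lemma}

\begin{proof}
It is enough to prove \eqref{eq:indep} for $a=u_f$ and $b=u_g$. By Lemma \ref{lem:KV} there are $\alpha,\beta\in\Gamma(\CP_Z)$ such that
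$$
(\phi^*f)*(\phi'^*g)=\alpha(\phi^*f)+\beta(\phi'^*g).
$$
The algebra homomorphisms $\alpha\phi^*$ and $\beta\phi'^*$ define a morphism of schemes $\tilde F=(\tilde F_1,\tilde F_2)$. It is congruent to $F$ modulo $\theta$, so it maps the set $Z$ into $X\times Y$. The left side of \eqref{eq:indep} equals
$$
\frac1{|Z|}\sum_{z\in Z}\psi\big(f(\tilde F_1(z))\big)\,\psi\big(g(\tilde F_2(z))\big).
$$
It therefore suffices to show that all fibres of $\tilde F\colon Z\to X\times Y$ have the same cardinality.

In case (i), the homomorphism $\tilde F^*$ is surjective modulo $\varpi$. As $\varpi$ is nilpotent, $\tilde F^*$ is surjective. So $\tilde F$ is injective on points. Since $|Z|=|X\times Y|$, it is bijective.

In case (ii), let $\bar F$ be the common reduction of $F$ and $\tilde F$ modulo $\varpi$. Its differential is surjective. We count the preimages of a point $w$ by lifting from $\OO/\varpi^i\OO$ to $\OO/\varpi^{i+1}\OO$ for $i=1,\dots,N-1$. By Hensel's lemma the result, both for $F$ and for $\tilde F$, is
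$$
\sum_{\bar z}|\ker d_{\bar z}\bar F|^{N-1},
$$
where $\bar z$ runs through the $\F$-points above the reduction of $w$. So the fibres of $\tilde F$ have the same cardinalities as those of $F$. This proves \eqref{eq:indep}.

By traciality, the scalar product of the images of $a\otimes b$ and $a'\otimes b'$ is
$$
\tau\big(A(\phi)(a'^*a)\,A(\phi')(bb'^*)\big)=\tau(a'^*a)\tau(b'^*b).
$$
So the map is isometric. In case (i) both spaces have dimension $|Z|$, so it is unitary.
\end{proof}

We can now prove the central result of the paper.

\begin{theorem}\label{thm:functor}
The assignment $X\mapsto A(X)$ is a contravariant symmetric monoidal functor from Poisson spaces to finite dimensional C$^*$-algebras. The tensor structure is given by the trace-preserving $*$-isomorphisms
$$
A(X)\otimes A(Y)\to A(X\times Y),\qquad u_f\otimes u_g\mapsto u_{f\otimes1+1\otimes g}.
$$
\end{theorem}

\begin{proof}
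The elements $f\otimes1$ and $1\otimes g$ Poisson commute. Hence the images of $A(\pr_1)$ and $A(\pr_2)$ commute, and the formula defines a $*$-homomorphism. It is bijective and trace-preserving by Lemma \ref{lem:indep}(i). Functoriality, naturality of the isomorphisms, and the associativity, unit and symmetry axioms are all evident on the spanning unitaries.
\end{proof}

From now on we identify $A(X\times Y)$ with $A(X)\otimes A(Y)$.

\subsection{Quantum groups and their homogeneous spaces}

\begin{theorem}\label{thm:group}
Let $G$ be a Poisson group with multiplication $\mu$. Then $A(G)$, with the coproduct $\Delta:=A(\mu)$, is a finite quantum group of dimension $|G|$. Its Haar state is $\tau$, and its counit is $\eps(u_f)=\psi(f(e))$. Homomorphisms of Poisson groups induce homomorphisms of finite quantum groups.
\end{theorem}

\begin{proof}
Coassociativity, the counit identities and the last claim follow from Theorem \ref{thm:functor}. The maps $(g,h)\mapsto(g,gh)$ and $(g,h)\mapsto(gh,h)$ are automorphisms of the scheme underlying $G\times G$ and permute the set $G\times G$. So Lemma \ref{lem:indep}(i) gives
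$$
(\tau\otimes\tau)\big((b\otimes1)\Delta(a)\big)=\tau(a)\tau(b)=(\tau\otimes\tau)\big(\Delta(a)(1\otimes b)\big).
$$
As $\tau$ is faithful and $b$ is arbitrary, $\tau$ is left and right invariant.
\end{proof}

A \emph{Poisson action} of $G$ on $X$ is a morphism $\sigma\colon G\times X\to X$ of Poisson spaces that is an action of the group scheme. Put $F(g,x):=(gx,x)$. We call $X$ \emph{homogeneous} if $G$ and $X$ are full and smooth, $F$ is smooth, and $G$ acts transitively on the set $X$. We call $X$ a \emph{torsor} if $F$ is an isomorphism of schemes and $G$ acts transitively on the set $X$.

\begin{theorem}\label{thm:action}
For every Poisson action $\sigma$, the map $\alpha:=A(\sigma)\colon A(X)\to A(G)\otimes A(X)$ is an action of the quantum group $A(G)$. If $X$ is homogeneous or a torsor, then $\alpha$ is ergodic. If $X$ is a torsor, then $A(X)$ is a Galois object, that is, the Galois map $a\otimes b\mapsto\alpha(a)(1\otimes b)$ is unitary.
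\end{theorem}

\begin{proof}
Theorem \ref{thm:functor} gives $(\Delta\otimes\iota)\alpha=(\iota\otimes\alpha)\alpha$ and $(\eps\otimes\iota)\alpha=\iota$. If the action is transitive, then the fibres of $F$ on points are cosets of stabilizers, so they have the same cardinality. Hence Lemma \ref{lem:indep} applies to $\sigma$ and $\pr_2$. It gives
$$
(\tau\otimes\iota)\alpha(a)=\tau(a)1.
$$
So $\alpha(a)=1\otimes a$ only for scalar $a$. For a torsor we are in case (i) of the lemma, which shows that the Galois map is unitary.
\end{proof}

The same statements hold for right actions. We use them to return to the setting of \cite{BGNT3}, now without any orbit condition.

\begin{corollary}\label{cor:cocycle}
In the setting of Example \ref{ex:r}, the algebra $A(T_r)$ is the Galois object of a dual unitary $2$-cocycle $\Omega$ on the finite group $G(R)$, and $A(G_r)$ is the twist of $C(G(R))$ by $\Omega$.

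If $p$ is odd and $r$ is invertible, then the same construction for the subgroup $G(\theta)$ gives a Galois object of the form $(B(\CH),\Ad\pi)$, where $\pi$ is an irreducible projective representation of $G(\theta)$ of dimension $|G(\theta)|^{1/2}$.
\end{corollary}

\begin{proof}
The space $T_r$ is a torsor for the commuting actions of $G_0$ and $G_r$, and $A(G_0)=C(G(R))$. By Theorem \ref{thm:action}, $A(T_r)$ is a bi-Galois object for $C(G(R))$ and $A(G_r)$. Every Galois object of a compact group is defined by a dual unitary $2$-cocycle \cite{Wa}. For a bi-Galois object defined by a cocycle on one side, the Hopf algebra on the other side is the twist by that cocycle \cite{Sch}. This proves the first claim.

If $r$ is invertible, then $G(\theta)$ is a single leaf of $T_r$ by Lemma \ref{lem:leaf}. For odd $p$ its algebra is a full matrix algebra of dimension $|G(\theta)|$, by Theorem \ref{thm:algebra}. The action of $G(\theta)$ on it is ergodic, so it is implemented by an irreducible projective representation.
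\end{proof}

\subsection{The dual quantum group}
Let $G$ and $G^*$ be dual smooth Poisson groups. Choose a basis $(E_a)$ of $\g$, with dual basis $(E^a)$, and write
$$
[E_a,E_b]=\sum_cs_{ab}^cE_c,\qquad[E^a,E^b]=\sum_ct^{ab}_cE^c.
$$
We need the Heisenberg double of Semenov-Tian-Shansky \cite{STS}. Since we work over $R$, we include the verification of its properties.

\begin{lemma}\label{lem:double}
The brackets of $\CP_G$ and $\CP_{G^*}$ extend to a Poisson bracket on $\CP_G\otimes\CP_{G^*}$ such that
$$
\{\vf,f\}=\sum_a(E_a^\LL f)(E^{a\RR}\vf)\quad\text{for}\quad f\in\CP_G,\ \vf\in\CP_{G^*}.
$$
Let $D$ be the Poisson space with this algebra and with the set of points $G(\theta)\times G^*(\theta)$. Then $D$ is a single leaf. Left translations in the first variable and right translations in the second are Poisson actions of $G(\theta)$ and $G^*(\theta)$ on $D$.
\end{lemma}

\begin{proof}
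There is a unique alternating biderivation with the stated values, and it suffices to check the Jacobi identity on generators. Let $f,g\in\CP_G$ and $\vf,\eta\in\CP_{G^*}$. Applying $\iota\otimes E_c$ to the identity $\Delta\{f,g\}=\{\Delta f,\Delta g\}$, and using that the bracket vanishes at $e$, we get
$$
E_c^\LL\{f,g\}=\{E_c^\LL f,g\}+\{f,E_c^\LL g\}+\sum_{a,b}t^{ab}_c(E_a^\LL f)(E_b^\LL g).
$$
It follows that
$$
\{\vf,\{f,g\}\}-\{\{\vf,f\},g\}-\{f,\{\vf,g\}\}=\sum_{a,b}(E_a^\LL f)(E_b^\LL g)\Big(\sum_ct^{ab}_cE^{c\RR}+[E^{a\RR},E^{b\RR}]\Big)\vf=0.
$$
In the same way we have
$$
E^{c\RR}\{\vf,\eta\}=\{E^{c\RR}\vf,\eta\}+\{\vf,E^{c\RR}\eta\}+\sum_{a,b}s_{ab}^c(E^{a\RR}\vf)(E^{b\RR}\eta),
$$
and therefore
$$
\{f,\{\vf,\eta\}\}-\{\{f,\vf\},\eta\}-\{\vf,\{f,\eta\}\}=\sum_{a,b}(E^{a\RR}\vf)(E^{b\RR}\eta)\Big([E_a^\LL,E_b^\LL]-\sum_cs_{ab}^cE_c^\LL\Big)f=0.
$$

At the point $(e,e)$ the Poisson tensor is given by the duality between $\g$ and $\g^*$, so it is invertible. By Lemma \ref{lem:leaf}, $D$ is a single leaf. Finally, the two actions are Poisson because the coproducts are Poisson homomorphisms and
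$$
\Delta E_a^\LL=(\iota\otimes E_a^\LL)\Delta,\qquad\Delta E^{a\RR}=(E^{a\RR}\otimes\iota)\Delta.\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:dual}
Assume $p$ is odd. Then the finite quantum groups $A(G(\theta))$ and $A(G^*(\theta))$ are dual to each other. In particular, the irreducible corepresentations of $A(G(\theta))$ are indexed by the leaves $L$ of $G^*(\theta)$ and have dimensions $|L|^{1/2}$.
\end{theorem}

\begin{proof}
Put $A:=A(G(\theta))$, $B:=A(G^*(\theta))$ and $M:=A(D)$. The projections of $D$ onto its two factors are morphisms. By Lemma \ref{lem:indep}(i) they embed $A$ and $B$ into $M$, and the multiplication map $A\otimes B\to M$ is bijective. By Lemma \ref{lem:double} and Theorem \ref{thm:algebra}, $M$ is a full matrix algebra.

The two Poisson actions give homomorphisms $\lambda\colon M\to A\otimes M$ and $\rho\colon M\to M\otimes B$ such that, for $a\in A$ and $b\in B$,
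$$
\lambda(a)=\Delta(a),\quad\lambda(b)=1\otimes b,\quad\rho(a)=a\otimes1,\quad\rho(b)=\Delta(b).
$$
Define a linear functional $\omega$ on $M$ by $\omega(ab):=\eps(a)\eps(b)$, and put $\langle b,a\rangle:=\omega(ba)$. The map $(\iota\otimes\omega\otimes\iota)(\lambda\otimes\iota)\rho$ sends $ab$ to $a\otimes b$, so it is the inverse of the multiplication map. Applying it to $ba$, we obtain
\begin{equation}\label{eq:smash}
ba=\langle b_{(1)},a_{(2)}\rangle\,a_{(1)}b_{(2)}.
\end{equation}
Since $\omega(azb)=\eps(a)\omega(z)\eps(b)$ for all $z\in M$, it follows that
$$
\langle b,aa'\rangle=\langle b_{(1)},a\rangle\langle b_{(2)},a'\rangle,\qquad\langle b'b,a\rangle=\langle b',a_{(1)}\rangle\langle b,a_{(2)}\rangle.
$$
We also have $\langle1,a\rangle=\eps(a)$ and $\langle b,1\rangle=\eps(b)$. So $\langle\cdot,\cdot\rangle$ is a Hopf pairing.

Consider the left $M$-module $M\otimes_B\C\cong A$, where $B$ acts on $\C$ by the counit. By \eqref{eq:smash}, an element $b$ acts on it by
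$$
b\triangleright a:=\langle b,a_{(2)}\rangle\,a_{(1)}.
$$
Since $M$ is simple, this module is faithful. Hence $\langle b,\cdot\rangle=0$ only for $b=0$. By smoothness, $A$ and $B$ both have dimension $|\theta R|^n$, where $n$ is the rank of $\g$. So the pairing is nondegenerate.

It remains to consider the involutions. Let $S$ be the antipode of $B$. By \eqref{eq:smash} we have $b\triangleright a=b_{(1)}aS(b_{(2)})$ in $M$, whence $(b\triangleright a)^*=S(b)^*\triangleright a^*$. Applying the counit of $A$, we get $\overline{\langle b,a\rangle}=\langle S(b)^*,a^*\rangle$. Thus $B$ is the dual Hopf $*$-algebra of $A$. The last claim now follows from Corollary \ref{cor:comm}.
\end{proof}

\subsection{The semi-classical limit}
We finish by showing that $A(X)$ deforms the algebra of functions on $X$ in the direction of the Poisson bracket. Let $k\ge0$ be the least integer such that $\theta\varpi^{2k}=0$ in $R$, and put $m:=N-k$. Since $\theta\in\varpi\OO$, we have $m\ge N/2$. Let $C_m(X)\subset C(X)$ be the algebra of functions that are constant on congruence classes modulo $\varpi^m$.

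\begin{proposition}\label{prop:Weyl}
For every Poisson space $X$ there is a unique injective trace-preserving $*$-homomorphism $j\colon C_m(X)\to A(X)$ such that
$$
j(\psi\circ f)=u_f\quad\text{for all}\quad f\in\varpi^k\CP_X.
$$
It is natural in $X$ and compatible with products. If $t\in R$ satisfies $\theta t^3=0$, then
\begin{equation}\label{eq:Weyl}
u_{tf}\,u_{tg}=j\big(\psi\circ(\theta t^2\{f,g\})\big)\,u_{t(f+g)}\quad\text{for all}\quad f,g\in\CP_X.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:BCH}, the operations $*$ and $+$ agree on $\varpi^k\CP_X$. So $f\mapsto u_f$ and $f\mapsto\psi\circ f$ are two representations of this abelian group, and by \eqref{eq:intro} they have the same faithful traces. The functions $\psi\circ f$ lie in $C_m(X)$. By \eqref{eq:psi} they separate the congruence classes, so they span $C_m(X)$. This gives $j$. Naturality is clear on generators. Applying it to the two projections of a product, we get the compatibility with products.

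Assume $\theta t^3=0$ and put $s:=\theta t^2$. Then $\theta s^2=0$, so $s\in\varpi^kR$ by the minimality of $k$. By \eqref{eq:BCH},
$$
(tf)*(tg)=t(f+g)+s\{f,g\}=\big(s\{f,g\}\big)*\big(t(f+g)\big),
$$
where the second equality holds because $\theta st=0$. This is \eqref{eq:Weyl}.
\end{proof}

Identity \eqref{eq:Weyl} is an exact form of Dirac's rule. For a constant bracket and linear $f,g$ it is the Weyl commutation relation.

\begin{theorem}\label{thm:limit}
Let $G=(G_N)$ be a Poisson group over $\OO$. For every $N$ choose a character $\psi_N$ and an admissible parameter $\theta_N\ne0$, in such a way that $N-v(\theta_N)\to\infty$. Then the finite quantum groups $A(G_N)$ have the following properties.
\begin{enumerate}
\item For $N\ge2i$, the map $j$ embeds $C(G_i)$ into $A(G_N)$ and intertwines the coproducts and the Haar states. The union of the algebras $C(G_i)$ is dense in $C(G(\OO))$.
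\item There are $t_N\in\OO$ such that \eqref{eq:Weyl} holds in $A(G_N)$ with $t=t_N$, and
$$
d_N:=N-v(\theta_Nt_N^2)\to\infty.
$$
For all functions $f,g$ on $G$, this relation determines the values of $\{f,g\}$ on $G(\OO)$ modulo~$\varpi^{d_N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By smoothness, the reduction map $G_N\to G_i$ is a surjective group homomorphism. So for $N\ge2i$ the algebra $C(G_i)$ is contained in $C_m(G_N)$, compatibly with the uniform measures. Now (1) follows from Proposition \ref{prop:Weyl}, applied to $G_N$ and to its multiplication map.

For (2), let $t_N$ be the least power of $\varpi$ such that $\theta_Nt_N^3\in\varpi^N\OO$. Then, for large $N$,
$$
d_N\ge\frac{N-v(\theta_N)-4}{3}\to\infty.
$$
Since $j$ is injective, \eqref{eq:Weyl} determines the functions $\psi_N\circ(a\theta_Nt_N^2\{f,g\})$ for all $a\in\OO$. By \eqref{eq:psi}, these determine the values of $\theta_Nt_N^2\{f,g\}$ modulo $\varpi^N$.
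\end{proof}

The condition on the parameters can always be met. We can take $\theta_N=\pp$ in characteristic $0$, and $\theta_N=\varpi^{\lceil N/(p-1)\rceil}$ in characteristic $p>2$. Together with Proposition \ref{prop:model} and Theorem~\ref{thm:dual}, this gives the following.

\begin{corollary}\label{cor:all}
Let $K$ be a finite extension of $\mathbb Q_p$. Up to a rescaling of the bracket, every compact $K$-analytic Poisson--Lie group is the semi-classical limit, in the sense of Theorem \ref{thm:limit}, of a sequence of finite quantum groups. Up to a rescaling of the cobracket, every finite dimensional Lie bialgebra over $K$ is tangent to such a group. For odd $p$, dual Lie bialgebras give dual finite quantum groups at the level of the congruence subgroups $G(\theta)$ and $G^*(\theta)$.
\end{corollary}

\begin{example}
Take $\OO=\Z_p$ with $p$ odd, let $\theta=p$, and let $G=\SL_n$ be as in Example \ref{ex:SL}, with $n\ge2$ and $N\ge2$. The finite quantum group $A(G_N)$ has dimension $|\SL_n(\Z/p^N\Z)|$. It is not cocommutative, since it contains $C(\SL_n(\F_p))$ as a Hopf subalgebra. It is not commutative by Corollary \ref{cor:comm}, since $\{x_{11},x_{12}\}=x_{11}x_{12}$ takes the value $1$ at an elementary matrix. As $N\to\infty$, these quantum groups converge to $\SL_n(\Z_p)$ with its standard Poisson structure.
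\end{example}

\end{document}
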